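\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\ddbar{i\partial\overline\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvg}{div}

\begin{document}

\title{Lagrangian orbits and an explicit K\"ahler potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bedulli and Gori relating
Lagrangian orbits of a compact group to open Stein orbits of its
complexification. Both implications come from one explicit function, a
determinant built from the fundamental vector fields. The proof works
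whenever the first Chern class is a multiple of the K\"ahler class.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(M,\omega,J)$ be a K\"ahler manifold of complex dimension $n$. A real
$n$-dimensional submanifold $\mathcal O$ is \emph{Lagrangian} if $\omega$
pulls back to zero on it, and \emph{maximally totally real} if
$T_xM=T_x\mathcal O\oplus JT_x\mathcal O$ at each of its points. The first
condition implies the second, which involves only the complex structure.

Lagrangian submanifolds that are orbits of compact groups have been
investigated by several authors, often in the search for minimal ones (see
\cite{Go}, \cite{Pa1}, \cite{Bi}, \cite{Pa2}). This note concerns the
following existence criterion, the main result of \cite{BG}.

\begin{theorem}[Bedulli--Gori]\label{main}
Let $M$ be a compact K\"ahler manifold with $h^{1,1}(M)=1$, endowed with an
isometric Hamiltonian action of a compact connected Lie group $K$. Some
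$K$-orbit is Lagrangian if and only if some $K^\C$-orbit is open and Stein.
\end{theorem}

In \cite{BG} the two implications are treated separately. For one of them,
the isotropy subgroup of $K^\C$ is shown to be reductive and Matsushima's
theorem is applied. For the other, one needs to know that the complement of
an open Stein orbit is a divisor. A Hermitian metric on the associated line
bundle yields a K\"ahler potential, the potential yields a second moment
map, and the comparison of the two moment maps at a critical point gives the
Lagrangian orbit.

We keep from \cite{BG} the idea of minimizing an invariant potential, but we
write the potential down directly and use it for both implications. This
removes the study of the isotropy subgroup, the structure of the complement,
the line bundle and the second moment map. Besides the maximum principle, we
quote only two textbook results, neither of which involves a group: the
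$\partial\overline\partial$-lemma and Grauert's characterization of Stein
manifolds. At no extra cost we obtain a more general statement.

\begin{theorem}\label{general}
Let $M$ be a compact connected K\"ahler manifold with
$c_1(M)\in\R[\omega]$, endowed with an isometric Hamiltonian action of a
compact connected Lie group $K$. The following are equivalent:
\begin{enumerate}
\item[(i)] some $K$-orbit is Lagrangian;
\item[(ii)] some $K$-orbit is maximally totally real;
\item[(iii)] some $K^\C$-orbit is open and Stein.
\end{enumerate}
\end{theorem}

If $h^{1,1}(M)=1$, then $M$ is connected and every real $(1,1)$-class is a
multiple of $[\omega]$. So Theorem \ref{general} contains Theorem
\ref{main}.

Our tool is the function
\[
f=\det(g_{j\bar k})\,|\det(AA^t)|,
\]
where $(g_{j\bar k})$ is the metric in a holomorphic chart and the columns
of $A$ are the fundamental fields of an orthonormal basis of $\mathfrak k$.
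The point is to take the transpose of $A$ and not its adjoint. Then
$\det(AA^t)$ is holomorphic, so $-\log f$ is a potential for the Ricci form
wherever $f>0$.

The closest precedent is the work of Pacini \cite{Pa2}. When $\dim K=n$, the
function $f$ is the square of the $J$-volume density, which is used there as
a Ricci potential. By maximizing the $J$-volume, Pacini finds a minimal
Lagrangian orbit when $M$ is positive K\"ahler--Einstein and the
\emph{generic} orbit is maximally totally real; for tori, the maximization
of volume already appears in \cite{Go}. The $n\times n$ minors of $A$ are
familiar anticanonical sections (see e.g.\ \cite[Section 3]{Sm}). What we
add is the use of $\det(AA^t)$, the sum of their squares, which is invariant
whatever the dimension of the isotropy subgroups. The implication
(iii)$\Rightarrow$(ii) is known (see \cite{Ak}, as quoted in \cite{BG}), and
so is Lemma \ref{minimum} below (see \cite[Section 2]{He} and also
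\cite{AL}). We include their proofs, which take a few lines.

Section \ref{existence} contains the whole proof of Theorem \ref{general}.
In Section \ref{minimality} we observe that, for a K\"ahler--Einstein
metric, the orbit we find is minimal.

\smallskip\noindent
\emph{Notations and conventions.} We assume $n\geq1$ and denote the
Riemannian metric by $g$. Since $K$ preserves $g$ and $\omega$, it acts
holomorphically, and since $M$ is compact the action extends to the
connected complex group $G=K^\C$. The Lie algebras are $\mathfrak k$ and
$\mathfrak g$. The fundamental field of $X\in\mathfrak g$ is $\widehat X$,
so that $\widehat{iX}=J\widehat X$. An \emph{exhaustion} is a smooth real
function whose sublevel sets $\{\rho\leq t\}$ are compact.

\section{Existence of Lagrangian orbits}\label{existence}

Let $M$ and $K$ be as in Theorem \ref{general}. For every $x\in M$ we have
\begin{equation}\label{tangent}
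T_x(G\cdot x)=T_x(K\cdot x)+JT_x(K\cdot x),
\end{equation}
and $G\cdot x$ is open exactly when this space is $T_xM$. Of the Hamiltonian
hypothesis we shall use only that each $\widehat X$, $X\in\mathfrak k$,
vanishes somewhere, for instance at a maximum of its Hamiltonian function.

\begin{lemma}\label{minimum}
Let $\rho$ be a $K$-invariant strictly plurisubharmonic exhaustion of an
open $G$-orbit. The $K$-orbit $\mathcal O$ through a minimum point of $\rho$
is maximally totally real, and Lagrangian for the form $\ddbar\rho$.
\end{lemma}

\begin{proof}
Every point of $\mathcal O$ is a minimum, so $\overline\partial\rho$
vanishes along $\mathcal O$. Hence
$\ddbar\rho=d(i\overline\partial\rho)$ pulls back to zero on $\mathcal O$.
As this form is positive, $T_x\mathcal O$ contains no complex line. By
\eqref{tangent}, $T_xM=T_x\mathcal O\oplus JT_x\mathcal O$, and in
particular $\dim\mathcal O=n$.
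\end{proof}

Here are the two classical results that we need; see \cite[Corollary
3.2.10]{Hu} for the first, and \cite{Gr} or \cite[Theorem 5.2.10]{Ho} for
the second.

\begin{proposition}[$\partial\overline\partial$-lemma]\label{ddbar}
On a compact K\"ahler manifold, every exact real $(1,1)$-form equals
$\ddbar u$ for some smooth real function $u$.
\end{proposition}

\begin{proposition}[Grauert]\label{grauert}
A complex manifold is Stein if and only if it has a strictly
plurisubharmonic exhaustion.
\end{proposition}

The next lemma is the heart of the proof.

\begin{lemma}\label{potential}
If $K\cdot p$ is maximally totally real, then $\Omega=G\cdot p$ is open and
has a $K$-invariant exhaustion $\rho$ with $\ddbar\rho=c\,\omega$ for some
constant $c>0$.
\end{lemma}

\begin{proof}
The orbit $\Omega$ is open by \eqref{tangent}.

\emph{Step 1: the function $f$.} Let $X_1,\dots,X_N$ be an orthonormal basis
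of $\mathfrak k$ for an $\Ad(K)$-invariant inner product. In this basis
$\Ad(G)$ consists of complex orthogonal matrices, because $G$ is connected
and $\mathrm{ad}(\mathfrak g)$ consists of skew-symmetric ones. A
holomorphic chart identifies $(T_xM,J)$ with $\C^n$. Let $A$ be the
holomorphic $n\times N$ matrix with columns
$\widehat X_1,\dots,\widehat X_N$, and put
\[
S=AA^t,\qquad v=\det(g_{j\bar k}),\qquad f=v\,|\det S|.
\]
Let $T$ be the Jacobian matrix of $a\in G$ at $x$, in any charts around $x$
and $ax$. Then $TA(x)=A(ax)\Ad(a)$, and therefore
\begin{equation}\label{law}
S(ax)=T\,S(x)\,T^t .
\end{equation}
For $a\in K$ we also have $v(ax)\,|\det T|^2=v(x)$, so $f(ax)=f(x)$. The
case $a=e$ shows that $f$ does not depend on the chart. Thus $f$ is a
continuous $K$-invariant function on $M$.

In a chart where $T_p(K\cdot p)=\R^n$, the matrix $A(p)$ is real of rank
$n$, so $S(p)$ is positive definite. By \eqref{law}, $f>0$ on $\Omega$. The
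$G$-orbit of a point of $\overline\Omega\setminus\Omega$ misses $\Omega$,
so it is not open. At such a point $A$ has rank less than $n$, and $f=0$.

\emph{Step 2: the potential.} The Ricci form $\Ric=-\ddbar\log v$ represents
$2\pi c_1(M)$. By Proposition \ref{ddbar}, $\Ric=c\,\omega+\ddbar u$ for
some $c\in\R$ and some smooth real function $u$ on $M$, which we make
$K$-invariant by averaging. On $\Omega$ set
\[
\rho=-\log f-u .
\]
This $K$-invariant function is an exhaustion, because $u$ is bounded and $f$
vanishes on the boundary of $\Omega$. Since $\det S$ is holomorphic and has
no zeros in $\Omega$,
\[
\ddbar\rho=\Ric-\ddbar u=c\,\omega .
\]

\emph{Step 3: the sign of $c$.} Suppose $c\leq0$. Then $\rho$ is
superharmonic and attains its minimum, so it is constant. Hence $\Omega$ is
compact, and $\Omega=M$. The $N\times N$ matrix $P=A^tS^{-1}A$ is unchanged
when $A$ is replaced by $TA$, so it is a holomorphic function on all of $M$,
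and therefore constant. Its $j$-th column vanishes at a zero of
$\widehat X_j$, so $P=0$. But $\tr P=\tr(S^{-1}AA^t)=n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(i)$\Rightarrow$(ii). Lagrangian submanifolds are maximally totally real.

(ii)$\Rightarrow$(i) and (iii). Take $\Omega$ and $\rho$ from Lemma
\ref{potential}. The open orbit $\Omega$ is Stein by Proposition
\ref{grauert}. By Lemma \ref{minimum}, the $K$-orbit through a minimum point
of $\rho$ is Lagrangian for $c\,\omega$, hence for $\omega$.

(iii)$\Rightarrow$(ii). An open Stein orbit has a strictly plurisubharmonic
exhaustion. Its average over the compact group $K$ is again one, and Lemma
\ref{minimum} applies to it.
\end{proof}

\begin{remark}
The hypothesis on $c_1(M)$ cannot be dropped. In \cite[Remark 1]{BG} there
is an action of $\mathrm{SU}(3)$ on
$(\P^2\times\P^2,\ \omega_0\oplus(1+\varepsilon)\omega_0)$, with $\omega_0$
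the Fubini--Study form, which satisfies (iii) but not (i) for small
$\varepsilon>0$. Our hypothesis holds there exactly when $\varepsilon=0$.
The implication (i)$\Rightarrow$(iii) is obtained in \cite{BG} without any
cohomological assumption, whereas our proof of it uses the assumption of the
theorem.
\end{remark}

\begin{remark}
The Hamiltonian hypothesis enters only in Step 3, and it is needed. A circle
of translations of an elliptic curve has Lagrangian orbits, but its
complexification acts transitively and so has no Stein orbit.
\end{remark}

\section{Minimality in the K\"ahler--Einstein case}\label{minimality}

Theorem \ref{general} applies to K\"ahler--Einstein manifolds, whatever the
value of $h^{1,1}$. Combining its proof with the mean curvature computation
of \cite{Pa1} and \cite[Section 2]{BG}, we obtain a version of \cite[Theorem
5.1]{Pa2} with no assumption on the generic orbit.

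\begin{corollary}
In Theorem \ref{general}, suppose that $M$ is K\"ahler--Einstein and that
$K\cdot p$ is maximally totally real. Then the $K$-orbit $\mathcal O$
through a maximum point of $f$ on $G\cdot p$ is Lagrangian and minimal.
\end{corollary}

\begin{proof}
We can take $u=0$ in Lemma \ref{potential}, so $\mathcal O$ is Lagrangian by
Lemma \ref{minimum}. By \eqref{law}, the volume form $\omega^n/f$ on
$G\cdot p$ is $G$-invariant. For $V=J\widehat X$ with $X\in\mathfrak k$ this
gives $\dvg V=V(\log f)$, which vanishes along $\mathcal O$.

Let $e_1,\dots,e_n$ be an orthonormal basis of $T_x\mathcal O$, and let $H$
be the trace of the second fundamental form. The field $V$ is holomorphic,
so $\nabla_{Je_j}V=J\nabla_{e_j}V$, and it is normal to $\mathcal O$. Hence
at $x$
\[
0=\dvg V=2\sum_j g(\nabla_{e_j}V,e_j)=-2\,g(H,V).
\]
The vectors $J\widehat X_x$ fill the normal space, so $H=0$.
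\end{proof}

For example, for the standard torus action on $\P^n$, the function $f$ is a
constant multiple of $|z_0\cdots z_n|^2/\|z\|^{2n+2}$, and its maximum set
is the Clifford torus.

\end{document}
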